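# On Counting Strongly Connected Spanning Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network reliability problems are among the oldest #P-complete problems, and their approximability has been settled one measure at a time. Fully polynomial randomized approximation schemes (FPRAS) are known for all-terminal reliability (Guo and Jerrum, 2019), two-terminal reliability (Feng, Fu, and Guo, 2026), and reachability from a root in a digraph (Chen and Liu, 2026). The corresponding question for strongly connected reliability, the probability that a digraph stays strongly connected when its arcs fail independently, has remained open. We answer it in the negative. For every fixed failure probability, however small, it is NP-hard to approximate this quantity within a factor $c^N$ on $N$-vertex digraphs, for some $c>1$. In particular, strongly connected spanning subgraphs cannot be approximately counted or sampled unless NP = RP. This holds for digraphs of maximum degree three that become acyclic when two arcs are deleted, and two is best possible. We also prove hardness for Eulerian digraphs, where the complementary probability has an FPRAS due to Karger (1999).

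## 1 Introduction

Estimating the chance that a network survives random failures is a basic problem in approximate counting. Let $D$ be a digraph on $N$ vertices. Keep each arc independently with probability $p$, and let $R_p(D)$ be the probability that the surviving spanning subgraph is strongly connected. This is the *strongly connected reliability* of $D$ (see, e.g., [2, 3]). At $p=1/2$ it counts the strongly connected spanning subgraphs, up to a known factor. Can $R_p(D)$ be estimated in polynomial time? Does it help if failures are rare?

Exact computation of reliability has long been known to be intractable. Valiant [17] proved that two-terminal reliability is #P-complete, and Provan and Ball [15] proved the same for all-terminal reliability. Karger [12] gave an FPRAS for the probability that an undirected graph becomes disconnected, and extended it to $1-R_p(D)$ for Eulerian digraphs. An estimate of $1-R_p(D)$ says little about $R_p(D)$ when the latter is exponentially small.

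Approximation schemes for the reliabilities themselves came later. Guo and Jerrum [8] handled undirected all-terminal reliability. Feng and Guo [5] handled two-terminal reliability in acyclic digraphs, and Feng, Fu, and Guo [6] extended this to all graphs and digraphs. Chen and Liu [4] recently gave an FPRAS for the probability that a given root reaches every vertex of an arbitrary digraph. They also gave one for counting the strong orientations of an undirected graph.

A digraph is strongly connected exactly when a root reaches every vertex and every vertex reaches the root. Each of these two events now has an FPRAS. Does their intersection have one? To our knowledge this was open at $p=1/2$ and at every larger constant. We show that the answer is no for every fixed $p$, unless NP = RP; see Theorem 2.1. Approximate sampling is also hard (Theorem 2.9).

If $p$ may be exponentially small, hardness is immediate, because $R_p(D)$ then detects Hamiltonian cycles. The usual way to simulate such a small probability is to put many arcs in series. That fails here: every strongly connected spanning subgraph must contain both halves of a subdivided arc.

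We instead encode a Boolean variable by two long paths, at least one of which must survive intact. The arcs of the other path are unconstrained by this requirement. We couple different variables through the local requirement that every vertex keep an incoming and an outgoing arc. The coupling is weak, but it is nonzero for every $p$, and it can be repeated along the paths.

Repeating a gadget until optimal solutions dominate a count is the method of Jerrum, Valiant, and Vazirani [11], and Jerrum and Sinclair [10] applied it to maximum cuts. Long chains that are frozen in one state and have exponentially many configurations in another are also a known device. Štefankovič, Vigoda, and Wilmes [16] use them to prove hardness of sampling blossoms.

It is natural to hope that Eulerian digraphs are easier, in view of Karger's algorithm. In Section 3 we show that they are not (Theorem 3.1). Finally, Section 4 derives two algorithms from known results, and these show that our hardness theorem is close to best possible. There is an approximation scheme when a single vertex meets every cycle, and $\log(1/R_p(D))$ can always be estimated within essentially a factor of two.

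### 1.1 Networks and Forced Arcs

Our digraphs have no loops or parallel arcs. The **degree** of a vertex is its in-degree plus its out-degree. A digraph is **Eulerian** if it is strongly connected and every vertex has equal in-degree and out-degree. Throughout, $p\in(0,1)$ is rational and $q=1-p$.

A strongly connected digraph contains an out-branching and an in-branching with a common root, so

$$p^{2N-2}\le R_p(D)\le 1. \tag{1}$$

Approximation within some factor $2^{O(N)}$ is therefore trivial for fixed $p$.

A **network** is a digraph whose arcs are divided into **sure** arcs, which always survive, and **fragile** arcs, which survive independently with probability $p$. We define $R_p$ for networks in the same way as for digraphs.

An arc is **forced** if it is the only arc leaving its tail or the only arc entering its head. A forced arc belongs to every strongly connected spanning subgraph, which gives the following.

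**Observation 1.1.** *Let $D^*$ be the network obtained from a digraph $D$ by declaring $f$ forced arcs sure and all other arcs fragile. Then $R_p(D)=p^fR_p(D^*)$. Conditioned on strong connectivity, the random subgraphs of $D$ and $D^*$ have the same distribution.*

### 1.2 Maximum Cuts

Let $G$ be an undirected graph with vertex set $\{1,\dots,n\}$ and $m\ge1$ edges. We assume that $G$ has no isolated vertices, so $n\le 2m$. For $\sigma\in\{0,1\}^n$, let $\operatorname{cut}(\sigma)$ be the number of edges $uv$ with $\sigma_u\ne\sigma_v$. Let $\operatorname{mc}(G)$ be the maximum of $\operatorname{cut}(\sigma)$.

**Theorem 1.2** (Papadimitriou and Yannakakis [14], Arora et al. [1]). *There is a rational $\gamma>0$ such that, given $G$ and an integer $0\le K\le m$, it is NP-hard to distinguish $\operatorname{mc}(G)\ge K$ from $\operatorname{mc}(G)<K-\gamma m$.*

We call these the **yes** and **no** instances.

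## 2 A Reduction from Maximum Cut

**Theorem 2.1.** *For every rational $p\in(0,1)$ there is $\delta>0$ such that, given an $N$-vertex digraph $D$ and a rational $\theta>0$, it is NP-hard to distinguish*

$$R_p(D)\ge\theta\qquad\text{from}\qquad R_p(D)\le 2^{-\delta N}\theta .$$

*This holds even if $D$ has maximum degree three and becomes acyclic after deleting two arcs. In particular, $R_p$ has no FPRAS unless NP = RP.*

We first build a network from many copies of a four-arc gadget. We then remove its sure arcs and reduce its degrees.

**Definition 2.2.** A **link** consists of vertices $y,y',z$ and four fragile arcs: an arc $a$ leaving $y$, an arc $a'$ leaving $y'$, and the arcs $b=(y,z)$ and $b'=(y',z)$. The heads of $a$ and $a'$ lie outside the link. The link is **covered** if at least one arc survives from each of the pairs $\{a,b\}$, $\{b,b'\}$, and $\{b',a'\}$.

```
   ... ---> y  ---a---> ...
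            | b
            v
            z
            ^
            | b'
   ... ---> y' ---a'--> ...
```

Let $w_0$ be the probability that the link is covered. Let $w_1$ be the probability that it is covered and $a$ survives; by symmetry, we may equally use $a'$. Let $w_2$ be the probability that it is covered and both $a$ and $a'$ survive.

**Lemma 2.3.** *The ratio $\lambda=w_1^2/(w_0w_2)$ satisfies $\lambda\ge 2^{q^4/2}$.*

*Proof.* The link is covered if both $b$ and $b'$ survive, or if exactly one survives together with the arc $a$ or $a'$ on the opposite side. Given that $a$ survives, it is covered if $b'$ survives, or if $b'$ fails and both $b$ and $a'$ survive. Given that $a$ and $a'$ survive, it is covered unless both $b$ and $b'$ fail. Hence

$$w_0=p^2(1+2q),\qquad w_1=p^2(1+pq),\qquad w_2=p^2(1-q^2).$$

Since $pq=q-q^2$, we have

$$(1+pq)^2=1+2q-q^2-2q^3+q^4=(1+2q)(1-q^2)+q^4 .$$

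Thus $w_1^2-w_0w_2=p^4q^4$, and

$$\lambda=1+\frac{p^4q^4}{w_0w_2}\ge 1+\frac{q^4}{(1+pq)^2}\ge 1+\frac{q^4}{2},$$

using $pq\le 1/4$. Finally, $1+x\ge 2^x$ for $x\in[0,1]$. ∎

For example, at $p=1/2$ we have $(w_0,w_1,w_2)=(8,5,3)/16$ and $\lambda=25/24$.

**Definition 2.4.** Given $G$ and an integer $k\ge1$, the **cut network** $X=X(G,k)$ is constructed as follows.

1. Take vertices $c_0,\dots,c_n$, called **junctions**, and write $s=c_0$ and $t=c_n$.
2. For each vertex $v$ of $G$ and each $i\in\{0,1\}$, add a directed path $L_{v,i}$ of fragile arcs from $c_{v-1}$ to $c_v$, called a **lane**. Its internal vertices are new **lane vertices** $y_{v,i,e,j}$, in any order, one for each edge $e$ at $v$ and each $1\le j\le k$.
3. For each edge $e=uv$, each $i\in\{0,1\}$, and each $1\le j\le k$, add a **link vertex** $z_{e,i,j}$ with fragile arcs entering it from $y_{u,i,e,j}$ and $y_{v,i,e,j}$. These two arcs, with the lane arcs leaving the two lane vertices, form a link.
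4. Add a sure arc from $t$ to every lane vertex, and a sure arc from every link vertex to $s$.

Write $M=4km$. There are $M$ lane vertices and $M/2$ links. The first arc of each lane belongs to no link, and every other fragile arc belongs to exactly one link. So there are $2n+2M$ fragile arcs.

**Lemma 2.5.** *Let $H$ be a spanning subgraph of $X$ containing all sure arcs. Then $H$ is strongly connected if and only if*

*(a) for each $v$, $H$ contains all of $L_{v,0}$ or all of $L_{v,1}$, and*

*(b) every link is covered in $H$.*

*Proof.* Condition (b) says exactly that every lane vertex has an outgoing arc and every link vertex has an incoming arc. It is therefore necessary.

Suppose $H$ is strongly connected, and take a simple path in $H$ from $s$ to $t$. It uses no arc leaving $t$ and no arc entering $s$, and hence no sure arc. It visits no link vertex, because the only arc leaving a link vertex is sure. So the path uses only lane arcs. It must traverse a whole lane from $c_{v-1}$ to $c_v$ for every $v$, which gives (a).

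Conversely, assume (a) and (b). By (a), there is a path from $s$ to $t$ through all junctions. The vertex $t$ reaches every lane vertex by a sure arc, and then every link vertex by (b). So $s$ reaches every vertex.

Every link vertex reaches $s$ by a sure arc. Hence $t$ reaches $s$, and so does every junction. Finally, start at a lane vertex and follow outgoing arcs, which exist by (b). Each step either advances along the lane or enters a link vertex. We therefore arrive at a junction or a link vertex, and from there we reach $s$. ∎

For $\sigma\in\{0,1\}^n$, let $\mathcal E_\sigma$ be the event that every link is covered and all arcs of the lanes $L_{v,\sigma_v}$ survive. We call these lanes **selected**. Put

$$W=p^n(w_0w_2)^{km}.$$

**Lemma 2.6.** *We have $\Pr(\mathcal E_\sigma)=W\lambda^{k\operatorname{cut}(\sigma)}$ for every $\sigma$. Consequently,*

$$W\lambda^{k\operatorname{mc}(G)}\le R_p(X)\le 2^nW\lambda^{k\operatorname{mc}(G)} .$$

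*Proof.* The event $\mathcal E_\sigma$ places one condition on each link and requires the first arc of each selected lane to survive. These conditions concern disjoint sets of arcs, so they are independent. The first arcs contribute $p^n$.

Consider the $2k$ links belonging to an edge $uv$. If $\sigma_u\ne\sigma_v$, each of them meets exactly one selected lane, and together they contribute $w_1^{2k}$. If $\sigma_u=\sigma_v$, then $k$ of them meet two selected lanes and the other $k$ meet none. Together they contribute $(w_0w_2)^k$. The ratio of these contributions is $\lambda^k$, which proves the formula.

By Lemma 2.5, strong connectivity is the union of the $2^n$ events $\mathcal E_\sigma$. Its probability lies between the largest of their probabilities and their sum. ∎

From now on we take

$$k=\left\lceil \frac{8}{\gamma q^4}\right\rceil,\qquad g=\frac{\gamma q^4km}{4},\qquad \theta_0=W\lambda^{kK}.$$

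Then $g\ge 2m\ge n$. By Lemma 2.3,

$$2^n\lambda^{-k\gamma m}\le 2^{n-2g}\le 2^{-g}. \tag{2}$$

Lemma 2.6 now gives

$$R_p(X)\ge\theta_0\ \text{ on yes instances},\qquad R_p(X)\le 2^{-g}\theta_0\ \text{ on no instances}. \tag{3}$$

It remains to turn $X$ into an ordinary digraph of small degree.

**Definition 2.7.** The digraph $D=D(G,k)$ is obtained from $X$ in three steps.

1. List the lane vertices as $y_1,\dots,y_M$. Delete the sure arcs leaving $t$. Add a path $t\to t_1\to\cdots\to t_M$ and, for each $i$, a path $t_i\to t_i'\to y_i$.
2. List the link vertices as $z_1,\dots,z_{M/2}$. Delete the sure arcs entering $s$. Add a path $s_{M/2}\to\cdots\to s_1\to s$ and, for each $j$, an arc $z_j\to s_j$.
3. Split each lane vertex and each of $c_1,\dots,c_{n-1}$. To split $x$, replace it by an arc $x^-\to x^+$, with the incoming arcs of $x$ entering $x^-$ and its outgoing arcs leaving $x^+$.

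Let $f$ be the number of arcs added in these steps. All other arcs of $D$ correspond to the fragile arcs of $X$.

**Lemma 2.8.** *The digraph $D$ has $N\le 24km$ vertices and maximum degree three, and it becomes acyclic after deleting two arcs. A spanning subgraph of $D$ is strongly connected if and only if it contains all $f$ added arcs and the corresponding subgraph of $X$ is strongly connected. In particular, $R_p(D)=p^fR_p(X)$.*

*Proof.* There are $2M$ vertices coming from lane vertices, $2M$ vertices $t_i,t_i'$, a further $M$ vertices $z_j,s_j$, and $2n$ vertices coming from junctions. So $N=20km+2n\le24km$.

After the first two steps, the vertices split in step 3 have in-degree two and out-degree two, and all other vertices have degree at most three. Thus $D$ has maximum degree three.

Delete the arcs $t\to t_1$ and $s_1\to s$. List first the vertices $t_i,t_i'$ in increasing order of $i$. Continue with the junctions and lanes in order from $s$ to $t$, then the link vertices, and finally $s_{M/2},\dots,s_1$. Every remaining arc points forward in this list.

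The added arcs entering a vertex $t_i$ or $t_i'$ are the only arcs entering their heads. Every other added arc is the only arc leaving its tail. So all added arcs are forced.

Suppose they are all present. Steps 1 and 2 replace each sure arc by a path. They create no other connections between old vertices, and every new vertex lies on one of these paths. Hence these steps do not affect whether the subgraph is strongly connected. Neither does splitting a vertex, since every vertex of a strongly connected digraph with at least two vertices lies on a cycle. The formula for $R_p(D)$ follows from Observation 1.1. ∎

*Proof of Theorem 2.1.* Given $(G,K)$, construct $D=D(G,k)$ and $\theta=p^f\theta_0$. Both can be computed in polynomial time. By (3) and Lemma 2.8, we have $R_p(D)\ge\theta$ on yes instances and $R_p(D)\le2^{-g}\theta$ on no instances. Since $N\le24km$, we have $g\ge\delta N$ for

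$$\delta=\gamma q^4/96 .$$

Theorem 1.2 now gives the hardness statement. An FPRAS would distinguish the two cases and place NP in BPP, which implies NP = RP. ∎

We remark that the failure probability may even tend to zero polynomially. Fix $\beta<1/4$, choose an integer $d\geq 1$ with $\beta(4d+1)<d$, and run the reduction with $q=m^{-d}$. It still takes polynomial time, and the gap is still at least $2^{2m}$. Since $N=O(m^{4d+1})$, we have $q\le N^{-\beta}$ for all large $m$. So there is no FPRAS even for inputs $(D,q)$ with $q\le N^{-\beta}$, unless NP = RP. For $q=O(\log N/N)$, on the other hand, (1) shows that direct simulation is an FPRAS.

The same digraphs are hard to sample from. Let $\pi_{D,p}$ be the distribution of the surviving subgraph conditioned on strong connectivity. At $p=1/2$ this is the uniform distribution on strongly connected spanning subgraphs.

**Theorem 2.9.** *Fix a rational $p\in(0,1)$. Unless NP = RP, no randomized polynomial-time algorithm samples within total variation distance $1/2$ of $\pi_{D,p}$ for every strongly connected digraph $D$.*

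*Proof.* Take $D=D(G,k)$. By Lemma 2.8, we may regard a sample $H$ as a strongly connected subgraph of $X$. Define $\sigma(H)$ by selecting, for each $v$, the least $i$ such that $L_{v,i}\subseteq H$. The event $\sigma(H)=\sigma$ is contained in $\mathcal E_\sigma$. On a yes instance, Lemma 2.6 and (2) therefore give

$$\pi_{D,p}\bigl(\operatorname{cut}(\sigma(H))<K-\gamma m\bigr)\le\frac{2^nW\lambda^{k(K-\gamma m)}}{W\lambda^{kK}}\le2^{-g}\le\frac14 .$$

The sampler thus produces a cut of size at least $K-\gamma m$ with probability at least $1/4$. On a no instance there is no such cut. Checking the size of the cut gives a polynomial-time test with one-sided error. ∎

## 3 Eulerian Digraphs

The network $X$ is far from Eulerian, since many arcs enter $s$ and many leave $t$. We cannot correct this by adding paths from $s$ to $t$, because they would bypass the lanes. We instead add gadgets that have the same effect on the degrees as such a path, but almost never connect $s$ to $t$.

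**Theorem 3.1.** *Fix a rational $p\in(0,1)$ and $\varepsilon\in(0,1)$. Given an $N$-vertex Eulerian digraph $D$ and a rational $\theta>0$, it is NP-hard to distinguish $R_p(D)\ge\theta$ from $R_p(D)\le2^{-N^{1-\varepsilon}}\theta$.*

**Definition 3.2.** For $\ell\ge2$, the **ballast gadget** $B_\ell$ has vertices $x_0,\dots,x_{2\ell}$. For each $1\le i\le2\ell$, it has a **return path** of length two from $x_i$ to $x_{i-1}$ through a new vertex. Its **forward arcs** are $x_0\to x_1$, $x_{2\ell-1}\to x_{2\ell}$, and $x_i\to x_{i+2}$ for $0\le i\le2\ell-2$.

**Lemma 3.3.** *In $B_\ell$, the vertex $x_0$ has in-degree one and out-degree two, and $x_{2\ell}$ has in-degree two and out-degree one. Every other vertex has equal in-degree and out-degree. If the return paths are sure and the forward arcs are fragile, then $x_0$ reaches $x_{2\ell}$ with probability at most $(1-q^2)^\ell$.*

*Proof.* Each $x_i$ with $0<i<2\ell$ has one forward arc and one return arc in each direction. The other degrees are immediate from the definition.

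For $0\le j<\ell$, let $U_j$ consist of $x_0,\dots,x_{2j}$ and the middle vertices of the return paths between them. Exactly two arcs leave $U_j$: the arc $x_{2j}\to x_{2j+2}$ and the forward arc entering $x_{2j+1}$. These $\ell$ pairs of arcs are disjoint. A path from $x_0$ to $x_{2\ell}$ needs a surviving arc from each pair. ∎

*Proof of Theorem 3.1.* Start from $X=X(G,k)$, with $k$ as in Section 2. Let $\mu=2n+2M$ be its number of fragile arcs, and put

$$\ell=\left\lceil\frac{M+\mu/p}{q^2}\right\rceil .$$

Form a digraph $Y$ as follows. Replace each sure arc leaving $t$ by a path of length two. Replace each sure arc entering $s$ by two internally disjoint paths of length two. Then attach $M-2$ copies of $B_\ell$, identifying $x_0$ with $s$ and $x_{2\ell}$ with $t$ in each copy.

Every lane vertex, every link vertex, and each of $c_1,\dots,c_{n-1}$ now has in-degree and out-degree two. The vertex $s$ has in-degree $M+(M-2)$ and out-degree $2+2(M-2)$, and these are equal. The same calculation applies to $t$ with the directions reversed. All remaining vertices are balanced by construction and Lemma 3.3. The digraph $Y$ is strongly connected, so it is Eulerian.

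Let $f'$ be the number of arcs on the paths of length two, including the return paths. These arcs are forced. Let $Y^*$ be the network in which they are sure and all other arcs are fragile.

Every ballast vertex is reachable from $t$ and reaches $s$ along sure arcs. So conditions (a) and (b) of Lemma 2.5 imply that the random subgraph of $Y^*$ is strongly connected.

Conversely, suppose that this subgraph is strongly connected and that no ballast gadget contains a surviving path from $s$ to $t$. Condition (b) holds as before. A simple path from $s$ to $t$ cannot enter a ballast gadget, since it could leave only through $s$ or $t$. It therefore follows the lanes, and (a) holds too. By Lemma 3.3,

$$R_p(X)\le R_p(Y^*)\le R_p(X)+M(1-q^2)^\ell .$$

Our choice of $\ell$ gives

$$M(1-q^2)^\ell\le Me^{-M}e^{-\mu/p}\le p^\mu\le R_p(X).$$

Here we used $e^{-1/p}\le p$, and the fact that $X$ is strongly connected when all its arcs survive. Observation 1.1 now yields

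$$p^{f'}R_p(X)\le R_p(Y)\le2p^{f'}R_p(X).$$

Put $\theta_1=p^{f'}\theta_0$. Since $g\ge2$, it follows from (3) that $R_p(Y)\ge\theta_1$ on yes instances and $R_p(Y)\le\theta_1/2$ on no instances.

Finally, let $N_1$ be the number of vertices of $Y$, and put $h=N_1^{\lceil1/\varepsilon\rceil}$. Let $D$ consist of $h$ copies of $Y$ sharing a single vertex. Then $D$ is Eulerian. A spanning subgraph of $D$ is strongly connected exactly when its restriction to each copy is, so $R_p(D)=R_p(Y)^h$. With $\theta=\theta_1^h$, the gap between the two cases is at least $2^h$. Since $N\le hN_1$ and $N_1\le h^\varepsilon$, we have $N^{1-\varepsilon}\le h$. The whole construction takes polynomial time. ∎

## 4 An Approximation Algorithm

We now show what can still be computed. The algorithm uses two known approximation schemes as black boxes, each with relative error $\varepsilon\in(0,1)$.

The first, $\mathrm{EdgeCovers}(B,\tau,\varepsilon)$, estimates $\sum_C\tau^{|C|}$, where $C$ ranges over the edge covers of a graph $B$. For fixed $\tau>0$, Liu, Lu, and Zhang [13] do this deterministically in time polynomial in the size of $B$ and $1/\varepsilon$.

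The second, $\mathrm{Reach}(D,r,\varepsilon)$, is the FPRAS of Chen and Liu [4] for the probability that $r$ reaches every vertex of the surviving subgraph. By taking medians, we may assume that it errs with probability at most $1/8$.

For $D=(V,A)$, let $B(D)$ be the bipartite graph with vertices $v^+,v^-$ for each $v\in V$ and an edge $u^+v^-$ for each arc $(u,v)$. Let $D^{\mathrm{rev}}$ be $D$ with all arcs reversed.

**Algorithm 1.** Input: a strongly connected digraph $D=(V,A)$ with $|V|\ge2$, and $\varepsilon\in(0,1)$.

1. If $D-r$ is acyclic for some vertex $r$, return $q^{|A|}\cdot\mathrm{EdgeCovers}(B(D),p/q,\varepsilon)$.
2. Otherwise choose any $r\in V$, and return $\mathrm{Reach}(D,r,\varepsilon/3)\cdot\mathrm{Reach}(D^{\mathrm{rev}},r,\varepsilon/3)$.

**Theorem 4.1.** *For fixed $p$, Algorithm 1 runs in time polynomial in $N$ and $1/\varepsilon$. If some vertex meets every cycle of $D$, its output $Z$ lies within a factor $1\pm\varepsilon$ of $R_p(D)$. In general, with probability at least $3/4$,*

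$$(1-\varepsilon)R_p(D)^2\le Z\le(1+\varepsilon)R_p(D).$$

*Proof.* Suppose $D-r$ is acyclic. We claim that a spanning subgraph is strongly connected exactly when every vertex has an incoming and an outgoing arc. This condition is clearly necessary. If it holds, following outgoing arcs from any vertex eventually closes a cycle, and that cycle contains $r$. So every vertex reaches $r$. Following incoming arcs shows that $r$ reaches every vertex.

The strongly connected spanning subgraphs are thus the edge covers of $B(D)$. A cover $C$ has probability $q^{|A|}(p/q)^{|C|}$, so line 1 is correct.

For line 2, let $\rho^+$ be the probability that $r$ reaches every vertex, and $\rho^-$ the probability that every vertex reaches $r$. Both events are increasing, and strong connectivity is their intersection. By Harris's inequality [9],

$$\rho^+\rho^-\le R_p(D)\le\min(\rho^+,\rho^-).$$

Hence $R_p(D)^2\le\rho^+\rho^-\le R_p(D)$. With probability at least $3/4$ both calls succeed, and then $Z$ lies within a factor $1\pm\varepsilon$ of $\rho^+\rho^-$. ∎

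Theorems 2.1 and 4.1 together give a dichotomy in the number of vertices needed to meet all cycles. With one vertex there is a deterministic approximation scheme. With two, approximation is NP-hard.

Line 2 estimates $\log(1/R_p(D))$ within a factor of two, apart from an arbitrarily small additive error. It is a counting analogue of the two-branching approximation for minimum-cost strongly connected subgraphs due to Frederickson and JáJá [7]. By (1), this logarithm is $O(N)$ for fixed $p$. Theorem 2.1 therefore shows that the factor two cannot be replaced by a factor arbitrarily close to one, unless NP = RP.
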